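\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\sH}{\mathsf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Invariant subspaces via paired factorizations]{Invariant subspaces of contractions and hyponormal operators in quaternionic and real Hilbert spaces via paired factorizations}
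\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two central existence theorems for invariant subspaces in complex Hilbert spaces are due to S.~Brown and to Brown, Chevreau and Pearcy. They concern subnormal operators and contractions whose spectrum contains the unit circle. A real or quaternionic operator can be regarded as a complex one commuting with an antiunitary map, but the subspaces given by these theorems need not be preserved by that map. We prove that both theorems hold over the quaternions and over the reals, as does Brown's theorem on hyponormal operators with thick spectrum. The proofs rest on the simultaneous solution of two factorization equations. For the contractions and hyponormal operators in question we obtain more: either there is a nontrivial hyperinvariant subspace, or a quadratic polynomial annihilates an infinite-dimensional quotient of two invariant subspaces.
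\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Invariant subspaces over the reals and the quaternions}
In 1978 S.~Brown \cite{B1} proved that every subnormal operator on an infinite-dimensional complex Hilbert space has a nontrivial closed invariant subspace. His method grew into the theory of dual algebras \cite{BFP}. It led to the same conclusion for hyponormal operators with thick spectrum \cite{B2} and, in the work of Brown, Chevreau and Pearcy \cite{BCP}, for all contractions whose spectrum contains the unit circle. Banach space versions were found by Eschmeier and Prunaru \cite{EP} and by Ambrozie and M\"uller \cite{AM}.

Much less is known for other scalars. In real spaces one has a version of Lomonosov's theorem \cite{H} and Simoni\v c's theorem on essentially self-adjoint operators \cite{Si}. In quaternionic spaces the appropriate spectrum is the spherical one \cite{CSS}. Normal operators are covered by the spectral theorem \cite{ACK,GMP}, and Cerejeiras, Colombo, K\"ahler and Sabadini \cite{CCKS} obtained invariant subspaces for certain Schatten class perturbations of them. To our knowledge, it has remained undecided whether quaternionic subnormal operators have invariant subspaces, and whether the Brown--Chevreau--Pearcy theorem holds over $\bH$ or over $\R$.

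The difficulty is the following. A real or quaternionic operator is a complex operator $T$ commuting with an antiunitary map $J$, where $J^2=1$ or $J^2=-1$, and we must find a subspace invariant under both. If $M$ is $T$-invariant, then $M\cap JM$ and $\overline{M+JM}$ are natural candidates, but both may be trivial.

\subsection{Paired factorizations and main results}
Brown's method produces vectors $x,y$ with $\ip{p(T)x}{y}=p(\lambda)$ for a fixed $\lambda$ and all polynomials $p$. We need instead a \emph{paired factorization}:
\begin{equation}\label{eq:pair}
\ip{p(T)x}{y}=p(\lambda)\quad\text{and}\quad \ip{p(T)Jx}{y}=0\qquad\text{for every } p\in\C[z].
\end{equation}
For a contraction with isometric $H^\infty$ functional calculus, the first equation is solvable by the theorem of Bercovici \cite{Be} and Chevreau \cite{Ch}. Under the same hypothesis the pair \eqref{eq:pair} can be unsolvable (Example \ref{ex:shift}).

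\emph{Fix $\K\in\{\R,\bH\}$ and a Hilbert space $\sH$ over $\K$.} Operators are bounded, subspaces are closed, and a subspace is \emph{hyperinvariant} for $T$ if it is invariant under every $\K$-linear operator commuting with $T$. For $q\in\bH$ set
\[
\Delta_q(T):=T^2-2\operatorname{Re}(q)T+|q|^2I .
\]
The \emph{spherical spectrum} $\sigma_S(T)$ is the set of $q\in\bH$ for which $\Delta_q(T)$ is not invertible. We use this definition also when $\K=\R$.

Our first result concerns contractions.

\medskip
\noindent\textbf{Theorem A (contractions).} \emph{Let $T$ be a contraction on $\sH$ such that $\sigma_S(T)$ contains every quaternion of modulus one. Then $T$ has a nontrivial invariant subspace. More precisely, at least one of the following holds.}
\begin{itemize}
\item[(1)] \emph{$T$ has a nontrivial hyperinvariant subspace.}
\item[(2)] \emph{There are subspaces $N\subset M$ with $TM\subset N$ and $\dim M/N=\infty$.}
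\end{itemize}
\medskip

In case (2), every subspace between $N$ and $M$ is invariant. The proof uses Apostol's method \cite{A} for producing approximate eigenvectors near the unit circle, and a covering argument for selecting them, as in \cite{AM}. When (1) fails, such vectors exist for both $T$ and $T^*$. We take them for an operator whose adjoint has powers tending strongly to zero. With this choice all the cross terms in Brown's iteration become small, and the two equations in \eqref{eq:pair} can be corrected independently.

Our second result involves Bishop's property $(\beta)$ and thick sets, whose definitions are recalled in Subsection \ref{ss:beta}.

\medskip
\noindent\textbf{Theorem B (thick spectra).} \emph{Let $T$ be an operator on $\sH$ which is hyponormal or, more generally, has property $(\beta)$. Suppose that $\sigma_S(T)\cap\C$ is thick. Then $T$ has a nontrivial invariant subspace. More precisely, at least one of the following holds.}
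\begin{itemize}
\item[(1)] \emph{$T$ has a nontrivial hyperinvariant subspace.}
\item[(2)] \emph{There are $q\in\bH$ and invariant subspaces $N\subset M$ with $\Delta_q(T)M\subset N$ and $\dim M/N=\infty$.}
\end{itemize}
\medskip

The spectral hypothesis holds, for instance, if $\sigma_S(T)$ has an interior point. The complex counterparts are in \cite{B2,EP}. As a consequence we obtain the following.

\medskip
\noindent\textbf{Theorem C (subnormal operators).} \emph{Every subnormal operator on a quaternionic Hilbert space of dimension greater than one, or on a real Hilbert space of dimension greater than two, has a nontrivial invariant subspace.}
\medskip

The real case of Theorem C can also be deduced from Thomson's theorem on bounded point evaluations \cite{Th}, because a real cyclic vector is cyclic for the complexification. That argument is not available over $\bH$, where a cyclic vector $x$ gives two complex generators $x$ and $Jx$.

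We claim no novelty for complex scalars, and we do not treat the polynomially bounded or Banach space settings of \cite{AM,EP}.

\subsection{Structure of the paper}
Section \ref{s:prel} describes the complex model of $\sH$ and collects the facts we need. In Section \ref{s:pair} we give a criterion for the existence of paired factorizations. Section \ref{s:contr} proves Theorem A, and Section \ref{s:beta} proves Theorems B and C. Section \ref{s:appl} contains an example and an application to complex contractions.

\section{Preliminaries}\label{s:prel}

\subsection{The complex model}
If $\K=\R$, let $\cH$ be the complexification of $\sH$ and $J$ its conjugation. If $\K=\bH$, let $\cH$ be $\sH$ with the right scalar multiplication restricted to $\C=\R+\R i$, and set $Ju:=uj$. In both cases $\cH$ is a complex Hilbert space, $J$ is antiunitary, and $J^{-1}=\pm J$. We write complex scalars on the left and take $\ip{\cdot}{\cdot}$ linear in the first variable.

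Operators on $\sH$ correspond to operators on $\cH$ commuting with $J$. The correspondence preserves norms, products, adjoints and positivity. Subspaces of $\sH$ correspond to $J$-invariant subspaces of $\cH$, which we call \emph{symmetric}.

\emph{From now on $T$ is an operator on $\cH$ commuting with $J$.} Hyperinvariant subspaces are understood over $\K$: they are symmetric and invariant under all operators commuting with $T$ and $J$. Those of $T^*$ are the orthogonal complements of those of $T$.

\subsection{Spectrum}
For $\Omega\subset\C$ set $\Omega^*:=\{\bar z: z\in\Omega\}$. If $\lambda\in\C$, then $\Delta_\lambda(T)=(T-\lambda)(T-\bar\lambda)$ and $J(T-\lambda)J^{-1}=T-\bar\lambda$. Hence
\[
\sigma(T)=\sigma(T)^*=\sigma_S(T)\cap\C .
\]
If $T$ is normal with spectral measure $E$, then $JE(\Omega)J^{-1}=E(\Omega^*)$. In particular $E(\Omega)$ commutes with $J$ when $\Omega=\Omega^*$. For $\K=\bH$ these projections form the quaternionic spectral measure of \cite{ACK,GMP}.

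\begin{lemma}\label{l:eig}
If $\sigma(T)$ is infinite and $T$ has no nontrivial hyperinvariant subspace, then neither $T$ nor $T^*$ has an eigenvalue.
\end{lemma}
\begin{proof}
The subspace $\Ker\Delta_\lambda(T)$ is hyperinvariant. It is not $\cH$, since $\sigma(T)$ is infinite, so it is zero. The same applies to $T^*$.
\end{proof}

\subsection{Contractions}
Let $\D$ be the open unit disc, $\T$ its boundary and $m$ the normalized arc length. We denote by $S$ multiplication by $z$ on $H^2(\cH)\subset L^2(\T;\cH)$, and by $|\cdot|$ the pointwise norm of an $\cH$-valued function. For a contraction $T$ set
\[
X_T:=\big(\lim_{n}T^{*n}T^n\big)^{1/2},\qquad
\psi^T_u(z):=\sum_{n\ge0}z^n(I-T^*T)^{1/2}T^nu,
\]
where the limit is strong. Then $\|X_Tu\|=\lim_n\|T^nu\|=\|X_TTu\|$, and
\begin{equation}\label{eq:split}
\ip{u}{v}=\ip{\psi^T_u}{\psi^T_v}+\ip{X_Tu}{X_Tv},\qquad \psi^T_{Tu}=S^*\psi^T_u .
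\end{equation}
The next lemma is the classical argument of Sz.-Nagy and Foias \cite{SNF}, with attention paid to $J$.

\begin{lemma}\label{l:stable}
Let $T$ be a contraction with infinite spectrum and no nontrivial hyperinvariant subspace. Then $X_T=0$ or $X_{T^*}=0$.
\end{lemma}
\begin{proof}
The kernels of $X:=X_T$ and $Y:=X_{T^*}$ are hyperinvariant for $T$ and $T^*$, respectively. If the conclusion fails, $X$ and $Y$ are therefore injective and have dense range. The formulas $VX=XT$ and $W^*Y=YT^*$ define isometries $V$ and $W^*$ commuting with $J$. They are unitary, because $T$ and $T^*$ have dense range by Lemma \ref{l:eig}. Since $TY=YW$, we have $VXY=XYW$. So $XY$ intertwines the spectral measures $E$ of $V$ and $E'$ of $W$.

A polynomial annihilating $V$ annihilates $T$. Thus $\sigma(V)$ is infinite, and there is a Borel set $\Omega=\Omega^*$ with $E(\Omega)\ne0,I$. The symmetric subspace $M:=\Ker(E(\Omega)X)$ is proper, as $X$ has dense range. It contains the range of $YE'(\T\setminus\Omega)$, which is nonzero because $XYE'(\T\setminus\Omega)=E(\T\setminus\Omega)XY\neq0$.

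If $C$ commutes with $T$, then $\|XCu\|\le\|C\|\|Xu\|$. Hence $XC=C'X$ for an operator $C'$ commuting with $V$, and so with $E(\Omega)$. It follows that $CM\subset M$, a contradiction.
\end{proof}

We also need a vanishing lemma of a type familiar from \cite{BCP}. Let $\mathcal P$ be the set of polynomials bounded by $1$ on $\D$.

\begin{lemma}\label{l:van}
Let $T$ be a contraction, and suppose that $v_n\to0$ weakly and $\|X_Tv_n\|\to0$. Then $\sup_{p\in\mathcal P}|\ip{p(T)u}{v_n}|\to0$ for every $u\in\cH$.
\end{lemma}
\begin{proof}
By \eqref{eq:split} and von Neumann's inequality,
\[
|\ip{p(T)u}{v_n}|\le|\ip{p(S^*)\psi^T_u}{\psi^T_{v_n}}|+\|u\|\|X_Tv_n\| .
\]
If $\psi\in H^2(\cH)$ is a polynomial, the set $\{p(S^*)\psi:p\in\mathcal P\}$ is bounded and lies in a finite-dimensional space. By approximation, this set is relatively compact for every $\psi$. Since $\psi^T_{v_n}\to0$ weakly, the first term tends to zero uniformly in $p$.
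\end{proof}

\subsection{Property $(\beta)$ and thick sets}\label{ss:beta}
The operator $T$ has \emph{property $(\beta)$} if, for holomorphic $\cH$-valued functions $g_n$ on any open set, locally uniform convergence of $(T-z)g_n(z)$ to zero implies that of $g_n$. It is \emph{hyponormal} if $T^*T\ge TT^*$, and \emph{subnormal} if it is the restriction of a normal operator to an invariant subspace. Subnormal operators are hyponormal.

A compact set $K\subset\C$ is \emph{thick} if there is a nonempty bounded open set $G$ such that
\begin{equation}\label{eq:dom}
\sup_{K\cap G}|h|=\sup_G|h|\qquad\text{for every } h\in H^\infty(G).
\end{equation}
Let $R(K)$ be the closure in $C(K)$ of the rational functions with poles off $K$. We use three known facts.
\begin{itemize}
\item[(F1)] Hyponormal operators on complex Hilbert spaces have property $(\beta)$ \cite{P}.
\item[(F2)] If $K$ is not thick, then $R(K)=C(K)$ \cite{B2}.
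\item[(F3)] A complex subnormal operator $T$ with $R(\sigma(T))=C(\sigma(T))$ is normal \cite{Co}.
\end{itemize}

\section{Paired factorizations}\label{s:pair}

\subsection{Factorization schemes}
Let $G\subset\C$ be bounded, open and nonempty. Denote by $e_z\in H^\infty(G)^*$ the evaluation at $z\in G$, and by $Q(G)$ the closed linear span of these functionals. The map $z\mapsto e_z$ is bounded and holomorphic. Hence each $\ell\in Q(G)^*$ is given by the function $h(z):=\ell(e_z)$, and $Q(G)^*=H^\infty(G)$ isometrically.

\begin{definition}
A \emph{factorization scheme} for $T$ over $G$ consists of a complex vector space $\cY$, a linear map $\pi:\cY\to\cH$ and a sesquilinear map $\otimes:\cH\times\cY\to Q(G)$ such that
\[
(x\otimes y)(p)=\ip{p(T)x}{\pi y}\qquad\text{for every }p\in\C[z].
\]
\end{definition}

The following notion adapts the properties $X_{\theta,\gamma}$ of \cite{BFP} to the presence of $J$.

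\begin{definition}\label{d:free}
An element $L\in Q(G)$ is \emph{freely attained} if there are $x_n\in\cH$ and $y_n\in\cY$ such that
\begin{itemize}
\item[(a)] $\|x_n\|=1$, $x_n\to0$ weakly and $\|\pi y_n-x_n\|\to0$;
\item[(b)] $\|x_n\otimes w\|+\|Jx_n\otimes w\|+\|u\otimes y_n\|\to0$ for all $u\in\cH$ and $w\in\cY$;
\item[(c)] $\|Jx_n\otimes y_n\|\to0$;
\item[(d)] $x_n\otimes y_n\to L$ weakly in $Q(G)$.
\end{itemize}
The scheme is \emph{norming} if for every $h\in H^\infty(G)$ there is a freely attained $L$ with $|L(h)|\ge\frac12\|h\|_\infty$.
\end{definition}

\begin{lemma}\label{l:approx}
Consider a norming scheme. Let $L\in Q(G)$, let $\mathcal U\subset\cH$ and $\mathcal W\subset\cY$ be finite, and let $\vep>0$. Then there are $x\in\cH$ and $y\in\cY$ with $\|x\|,\|\pi y\|\le2\|L\|^{1/2}$ such that
\[
x\otimes y-L,\quad Jx\otimes y,\quad x\otimes w,\quad Jx\otimes w,\quad u\otimes y
\]
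have norm less than $\vep$ for all $u\in\mathcal U$ and $w\in\mathcal W$.
\end{lemma}
\begin{proof}
The case $L=0$ is trivial, so by scaling we may assume $\|L\|=\frac12$. Fix $0<\delta<\min\{\frac14,\frac\vep3\}$. By the Hahn--Banach theorem, $L$ lies in the closed absolutely convex hull of the freely attained elements. Choose such elements $L_1,\dots,L_s$ and scalars $c_i$ with $\sum|c_i|\le1$ and $\|L-\sum c_iL_i\|<\delta$.

We select pairs $(v_k,w_k)$, $k\geq1$, inductively. For $k\equiv i\pmod s$ they form a subsequence of a sequence attaining $L_i$. By (a)--(c), we can go far enough along it to make each of the numbers
\begin{gather*}
\|\pi w_k-v_k\|,\quad \|Jv_k\otimes w_k\|,\quad \|J^av_k\otimes w\|,\quad \|u\otimes w_k\|,\\
|\ip{v_k}{v_l}|,\quad \|J^av_k\otimes w_l\|,\quad \|J^av_l\otimes w_k\|
\end{gather*}
at most $4^{-k}\delta$, for $a\in\{0,1\}$, $l<k$, $u\in\mathcal U$ and $w\in\mathcal W$. By (d) and Mazur's theorem, there is a finitely supported sequence $(t_k)$ with
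\[
\sum|t_k|\le1,\qquad \Big\|L-\sum t_k\,v_k\otimes w_k\Big\|<2\delta .
\]
Write $t_k=a_k\bar b_k$ with $|a_k|=|b_k|\le1$, and set $x:=\sum a_kv_k$ and $y:=\sum b_kw_k$. Expand all products, using $\sum_k4^{-k}=\frac13$ and $\sum_{k\ne l}4^{-\max(k,l)}=\frac29$. We get $\|x\otimes y-L\|<3\delta$, while the other four norms are at most $\delta$. Moreover $\|x\|^2\le1+\delta$ and $\|\pi y-x\|\le\delta$, so $\|x\|,\|\pi y\|\le\sqrt2$.
\end{proof}

\subsection{Exact solutions and invariant subspaces}

\begin{proposition}\label{p:exact}
Suppose that $T$ has a norming scheme over $G$, and let $\lambda\in G$. The following facts hold.
\begin{itemize}
\item[(i)] There are $\xi_i,\eta_j\in\cH$, $i,j\ge1$, such that, for every $p\in\C[z]$,
\[
\ip{p(T)\xi_i}{\eta_j}=\delta_{ij}\,p(\lambda),\qquad \ip{p(T)J\xi_i}{\eta_j}=0 .
\]
\item[(ii)] There are symmetric invariant subspaces $N\subset M$ with $\dim M/N=\infty$ and $\Delta_\lambda(T)M\subset N$. If $\lambda$ is real, then also $(T-\lambda)M\subset N$.
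\end{itemize}
\end{proposition}
\begin{proof}
(i) For each $n\ge0$ we construct $x_i^n\in\cH$ and $y_j^n\in\cY$, $1\le i,j\le n$, such that the errors
\[
E^n_{a,i,j}:=\delta_{a0}\delta_{ij}e_\lambda-J^ax_i^n\otimes y_j^n,\qquad a\in\{0,1\},
\]
have norm less than $16^{-n}$. There is nothing to do for $n=0$. To pass to $n+1$, put $x^n_{n+1}:=0$ and $y^n_{n+1}:=0$. This defines the errors for $i,j\le n+1$, and the only nonzero new one is $E^n_{0,n+1,n+1}=e_\lambda$.

We now run through the $2(n+1)^2$ triples $(a,i,j)$, modifying the vectors as we go. At the triple $(a,i,j)$ we apply Lemma \ref{l:approx} with $L=E^n_{a,i,j}$, with $\mathcal U$ formed by the current vectors $x_k$ and $Jx_k$, and with $\mathcal W$ formed by the current vectors $y_l$. We add $J^{-a}x$ to $x_i$ and $y$ to $y_j$. Since $J^{-1}=\pm J$, this changes $J^ax_i\otimes y_j$ by $L$, up to an error of norm at most $3\vep$. It changes every other product $J^bx_k\otimes y_l$ by at most $3\vep$. If $6(n+1)^2\vep<16^{-n-1}$, the final vectors have the required property.

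For $i,j\le n$ we have
\[
\|x_i^{n+1}-x_i^n\|,\ \|\pi y_j^{n+1}-\pi y_j^n\|\le4(n+1)4^{-n}.
\]
So the limits $\xi_i:=\lim_nx_i^n$ and $\eta_j:=\lim_n\pi y_j^n$ exist in $\cH$. Evaluating the errors at $p$ and letting $n\to\infty$ gives (i).

(ii) Let $M$ be the closed span of the vectors $T^kJ^a\xi_i$, and set
\[
N:=\{u\in M:\ip{p(T)u}{\eta_j}=\ip{p(T)Ju}{\eta_j}=0\text{ for all }p\text{ and }j\}.
\]
Both subspaces are symmetric and invariant. If $r$ is a real polynomial with $r(\lambda)=0$, then $r(T)$ commutes with $J$, and (i) shows that $r(T)M\subset N$. Finally, $\ip{\xi_i}{\eta_j}=\delta_{ij}$ and $\eta_j\perp N$, so the $\xi_i$ are linearly independent modulo $N$.
\end{proof}

\section{Contractions whose spectrum contains the unit circle}\label{s:contr}

\emph{Throughout this section, $T$ is a contraction with $\T\subset\sigma(T)$ and with no nontrivial hyperinvariant subspace.} Then $T^*$ has the same properties.

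\subsection{Approximate eigenvalues}
For $\vep>0$ let $\Lambda_\vep$ be the set of $\lambda\in\D$ for which some unit vector $x$ satisfies
\begin{equation}\label{eq:ae}
\|(T-\lambda)x\|<\vep(1-|\lambda|).
\end{equation}
Applying $J$, we see that $\Lambda_\vep=\Lambda_\vep^*$. The next lemma is a symmetric form of Apostol's argument \cite{A}.

\begin{lemma}\label{l:apostol}
For every $\vep>0$ and all but countably many $\zeta\in\T$, we have $r\zeta\in\Lambda_\vep$ for values of $r<1$ arbitrarily close to $1$.
\end{lemma}
\begin{proof}
Otherwise there are $r_0\in(0,1)$ and an uncountable set $\Theta\subset(0,\pi)$ such that $re^{i\theta}\notin\Lambda_\vep$ for $\theta\in\Theta$ and $r_0\le r<1$. At such a point $z$, the operator $z-T$ is bounded below, and it has dense range by Lemma \ref{l:eig}. Thus $\|(z-T)^{-1}\|\le\vep^{-1}(1-|z|)^{-1}$. For $|z|>1$ we have $\|(z-T)^{-1}\|\le(|z|-1)^{-1}$.

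The set $\Theta$ contains one of its accumulation points, and the resolvent set is open. We can therefore choose $\alpha_1<\beta_1<\alpha_2<\beta_2$ in $\Theta$ such that the arc $\{r_0e^{i\theta}:\alpha_1\le\theta\le\beta_2\}$ misses $\sigma(T)$. For $k=1,2$ set
\begin{gather*}
\Omega_k:=\{re^{i\theta}:r_0<r<2,\ \alpha_k<\theta<\beta_k\},\qquad p_k(z):=(z-e^{i\alpha_k})(z-e^{i\beta_k}),\\
A_k:=\frac1{2\pi i}\int_{\partial\Omega_k}p_k(z)(z-T)^{-1}\,dz .
\end{gather*}
The integrand is bounded, and continuous except at two points. The operator $JA_kJ^{-1}$ is the analogous integral for the sector $\Omega_k^*$. Put $R_k:=A_k+JA_kJ^{-1}$. It commutes with $J$ and with every operator commuting with $T$. The four sectors have disjoint closures, so the resolvent identity and Cauchy's theorem give $R_1R_2=0$.

Let $\mu\in\T\cap\Omega_k$. Since $\mu\in\partial\sigma(T)$, there are unit vectors $x_n$ with $(T-\mu)x_n\to0$. The identity
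\[
(z-T)^{-1}x_n-(z-\mu)^{-1}x_n=(z-\mu)^{-1}(z-T)^{-1}(T-\mu)x_n
\]
gives $R_kx_n-p_k(\mu)x_n\to0$, whence $R_k\ne0$. Thus $\Ker R_1$ is a nontrivial hyperinvariant subspace, a contradiction.
\end{proof}

\subsection{The scheme over the disc}
\emph{In this subsection we assume in addition that $X_{T^*}=0$.} Set $X:=X_T$ and $\phi_x:=\psi^{T^*}_x$. By \eqref{eq:split}, $x\mapsto\phi_x$ is an isometry into $H^2(\cH)$ with $\phi_{T^*x}=S^*\phi_x$. Moreover $\phi_{Jx}(z)=J\phi_x(\bar z)$.

For $f\in L^1(\T)$ define $[f](h):=\int hf\,dm$, $h\in H^\infty(\D)$. If $P_\lambda(z):=(1-|\lambda|^2)/|z-\lambda|^2$, then $[P_\lambda]=e_\lambda$. The Poisson kernels span a dense subspace of $L^1(\T)$, so $[f]\in Q(\D)$. We obtain a scheme over $\D$ by setting
\begin{equation}\label{eq:scheme}
\cY:=\cH,\qquad\pi:=I,\qquad x\otimes y:=\big[\ip{\phi_x(\cdot)}{\phi_y(\cdot)}\big].
\end{equation}
Approximating $h$ by its Fej\'er means, we see that
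\begin{equation}\label{eq:norm}
\|x\otimes y\|=\sup_{p\in\mathcal P}|\ip{p(T)x}{y}| .
\end{equation}

\begin{lemma}\label{l:packet}
Let $x$ be a unit vector satisfying \eqref{eq:ae} with $\vep<1$. Then $\|Xx\|\le\vep$, and there is $\Phi\in L^2(\T;\cH)$ with $|\Phi|^2=P_\lambda$ a.e.\ and $\|\phi_x-\Phi\|_2\le2\vep$.
\end{lemma}
\begin{proof}
The first claim follows from $\|Xx\|=\|XTx\|\le|\lambda|\|Xx\|+\vep(1-|\lambda|)$.

The orthogonal complement $\mathcal N$ of $\{\phi_y:y\in\cH\}$ in $H^2(\cH)$ is $S$-invariant and contains $\omega:=S\phi_x-\phi_{Tx}$. For $n\ge1$,
\[
\ip{\omega}{S^n\omega}=\ip{\phi_x}{S^{n-1}\omega}-\ip{\phi_{Tx}}{S^n\omega}=0 .
\]
So $|\omega|$ is constant a.e. Put $\Phi_0:=\omega/(z-\lambda)$. Then $|\Phi_0|^2=c^2P_\lambda$ with $c=\|\Phi_0\|_2$. Since $(z-\lambda)\phi_x=\omega+\phi_{(T-\lambda)x}$, we have $\|\phi_x-\Phi_0\|_2\le\vep$, and hence $|c-1|\le\vep$. Take $\Phi:=\Phi_0/c$.
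\end{proof}

\begin{proposition}\label{p:arc}
There is an absolute constant $C$ with the following property. Let $\Gamma\subset\T$ be an open arc such that the concentric closed arc $\Gamma'$ of twice its length misses $\pm1$. Then there is $f\ge0$, vanishing off $\Gamma'$, with
\[
\int f\,dm=1,\qquad\|f\|_2\le C\,m(\Gamma)^{-1/2},
\]
such that $[f]$ is freely attained.
\end{proposition}
\begin{proof}
The proof has three steps.

\emph{Step I: selection of approximate eigenvectors.} For $\lambda\in\D\setminus\{0\}$ let $\Gamma_\lambda$ be the open arc with centre $\lambda/|\lambda|$ and measure $1-|\lambda|$. Fix $n\ge100$. By Lemma \ref{l:apostol}, the arcs $\Gamma_\lambda\subset\Gamma$ with $\lambda\in\Lambda_{1/n}$ and $|\lambda|>1-\frac1n$ cover $\Gamma$ up to a countable set. The Vitali covering lemma gives finitely many disjoint ones, $\Gamma_{\lambda_{nj}}$, of total measure $a_n\ge m(\Gamma)/4$. Let $x_{nj}$ be corresponding unit vectors as in \eqref{eq:ae}, and let $\Phi_{nj}$ be given by Lemma \ref{l:packet}. Set
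\[
\alpha_{nj}:=m(\Gamma_{\lambda_{nj}})/a_n,\qquad F_n:=\sum_j\alpha_{nj}P_{\lambda_{nj}} .
\]
Note that $\sum_j\alpha_{nj}=1$.

The point $\lambda$ lies in a nontangential region of fixed aperture at every point of $\Gamma_\lambda$. For $0\le g\in L^2(\T)$, let $g^\sharp$ be the corresponding nontangential maximal function of the Poisson integral of $g$. The maximal theorem \cite{G} gives $\|g^\sharp\|_2\le C_0\|g\|_2$. Hence
\[
\int gF_n\,dm\le\frac1{a_n}\int_\Gamma g^\sharp\,dm\le4C_0\,m(\Gamma)^{-1/2}\|g\|_2 .
\]
Therefore
\begin{equation}\label{eq:F}
\|F_n\|_2\le4C_0\,m(\Gamma)^{-1/2},\qquad \rho_n:=\int_{\T\setminus\Gamma'}F_n\,dm\to0,
\end{equation}
where the second assertion holds because $|\lambda_{nj}|>1-\frac1n$.

For $w\in\cH$ and $k\ge1$ we have
\[
|\lambda_{nj}|^k|\ip{x_{nj}}{w}|\le\|T^{*k}w\|+kn^{-2}\|w\| .
\]
Since $T^{*k}w\to0$, it follows that $\max_j|\ip{x_{nj}}{w}|\to0$. Choose a dense sequence $(w_l)_{l\geq1}$ in the unit ball of the closed span $\cH_0$ of all the $x_{nj}$. Then
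\[
\tau_n:=\sum_l2^{-l}\max_j|\ip{x_{nj}}{w_l}|^2\to0 .
\]

\emph{Step II: random signs.} Let $s_j=\pm1$ be independent uniform signs, and set
\[
v_n:=\sum_js_j\alpha_{nj}^{1/2}x_{nj},\qquad\Psi_n:=\sum_js_j\alpha_{nj}^{1/2}\Phi_{nj}.
\]
Vectors $b_j$ in any Hilbert space satisfy
\[
\E\Big\|\sum s_jb_j\Big\|^2=\sum\|b_j\|^2,\qquad \E\Big\|\sum s_jb_j\Big\|^4\le3\Big(\sum\|b_j\|^2\Big)^2 .
\]
By the Paley--Zygmund inequality, $\|\Psi_n\|_2^2\ge\frac12$ with probability at least $\frac1{12}$. The same two formulas give
\begin{gather*}
\E\|\phi_{v_n}-\Psi_n\|_2^2\le4n^{-2},\qquad \E\|Xv_n\|^2\le n^{-2},\qquad \E\sum_l2^{-l}|\ip{v_n}{w_l}|^2\le\tau_n,\\
\E\int|\Psi_n|^4\,dm\le3\|F_n\|_2^2,\qquad \E\int_{\T\setminus\Gamma'}|\Psi_n|^2\,dm\le\rho_n .
\end{gather*}
Since $\frac5{100}<\frac1{12}$, Markov's inequality lets us fix the signs so that $\|\Psi_n\|_2^2\ge\frac12$ and each of these five quantities is at most $100$ times the stated bound. In particular $\|v_n\|\ge2^{-1/2}-20/n\ge\frac12$.

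Put $u_n:=v_n/\|v_n\|\in\cH_0$ and $f_n:=|\Psi_n|^2/\|v_n\|^2$. Then $u_n\to0$ weakly, $\|Xu_n\|\to0$, and
\begin{equation}\label{eq:fn}
\big\||\phi_{u_n}|^2-f_n\big\|_1\to0,\qquad\int_{\T\setminus\Gamma'}f_n\,dm\to0,\qquad\|f_n\|_2\le C\,m(\Gamma)^{-1/2},
\end{equation}
with $C:=16\sqrt{300}\,C_0$, by \eqref{eq:F}.

\emph{Step III: passage to the limit.} Along a subsequence, $f_n$ converges weakly in $L^2(\T)$ to some $f$. By \eqref{eq:fn}, $f$ is nonnegative, vanishes off $\Gamma'$, has integral $1$ and satisfies the required bound.

We check Definition \ref{d:free} for $x_n=y_n=u_n$ and $L=[f]$. Condition (a) was proved in Step II, and (d) follows from \eqref{eq:fn}. By \eqref{eq:norm} and Lemma \ref{l:van}, $\|u\otimes u_n\|\to0$ for every $u$. The same lemma applied to $T^*$, for which $X_{T^*}=0$, gives $\|u_n\otimes w\|\to0$ and $\|Ju_n\otimes w\|\to0$ for every $w$. This is (b). Finally, $\Gamma'$ is disjoint from its reflection in the real axis, so
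\[
\|Ju_n\otimes u_n\|\le\int|\phi_{u_n}(\bar z)|\,|\phi_{u_n}(z)|\,dm(z)\le2\Big(\int_{\T\setminus\Gamma'}|\phi_{u_n}|^2\,dm\Big)^{1/2}\to0 .
\]
This is (c).
\end{proof}

\begin{corollary}\label{c:norming}
The scheme \eqref{eq:scheme} is norming.
\end{corollary}
\begin{proof}
Let $h\in H^\infty(\D)$ have norm $1$. Choose a Lebesgue point $\zeta\ne\pm1$ of its boundary function with $|h(\zeta)|>\frac34$. Let $\Gamma$ be an arc centred at $\zeta$, and take $f$ from Proposition \ref{p:arc}. Then
\[
|[f](h)-h(\zeta)|\le C\Big(\frac1{m(\Gamma)}\int_{\Gamma'}|h-h(\zeta)|^2\,dm\Big)^{1/2},
\]
which is less than $\frac14$ when $\Gamma$ is short enough.
\end{proof}

\subsection{Proof of Theorem A}
Suppose that (1) fails. By Lemma \ref{l:stable}, $X_{T^*}=0$ or $X_T=0$. In the first case, Corollary \ref{c:norming} and Proposition \ref{p:exact} with $\lambda=0$ give (2). In the second case they give symmetric subspaces $N'\subset M'$ with $T^*M'\subset N'$ and $\dim M'/N'=\infty$. Then (2) holds with $M:=N'^\perp$ and $N:=M'^\perp$. In both cases, any symmetric subspace strictly between $N$ and $M$ is nontrivial and invariant. \qed

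\section{Hyponormal and subnormal operators}\label{s:beta}

\subsection{The Bergman scheme}
The following construction is in the spirit of Putinar's model \cite{P}. Let $G$ be bounded, open and nonempty. For an open disc $D$ with $\overline D\subset G$, let $\mathcal B_D$ be the Hilbert space of holomorphic functions $D\to\cH$ which are square integrable for the normalized area measure $A_D$. We identify $\cH$ with the constant functions. Let $\mathcal K_D$ be the orthogonal complement of $(T-z)\mathcal B_D$ in $\mathcal B_D$. For $x\in\cH$ and $k\in\mathcal K_D$ set
\[
\pi k:=\int_Dk\,dA_D,\qquad x\otimes k:=\int_D\ip{x}{k(z)}\,e_z\,dA_D(z)\in Q(G).
\]
Thus $(x\otimes k)(h)=\ip{hx}{k}_{\mathcal B_D}$. For a polynomial $p$, the function $p(z)x-p(T)x$ belongs to $(T-z)\mathcal B_D$, so $(x\otimes k)(p)=\ip{p(T)x}{\pi k}$. Extending $\pi$ and $\otimes$ to the algebraic direct sum $\cY:=\bigoplus_D\mathcal K_D$, we obtain a scheme over $G$.

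\begin{proposition}\label{p:beta}
Suppose that $T$ has property $(\beta)$ and that neither $T$ nor $T^*$ has an eigenvalue. Then $e_\lambda$ is freely attained for every $\lambda\in\sigma(T)\cap G$.
\end{proposition}
\begin{proof}
\emph{Step I: the vectors $x_n$.} The operator $(T-\lambda)^*$ has dense range and is not invertible. So there are unit vectors $u_n$ with $(T-\lambda)^*u_n\to0$. They tend weakly to zero, since $(T-\lambda)^*$ is injective. Passing to a subsequence, we may assume that $c_n:=\ip{Ju_n}{u_n}$ converges, and that $\ip{u_n}{u_{n+1}}$, $\ip{Ju_n}{u_{n+1}}$ and $\ip{Ju_{n+1}}{u_n}$ tend to zero. For $v_n:=u_n+iu_{n+1}$ we then have $\|v_n\|^2\to2$ and
\[
\ip{Jv_n}{v_n}=c_n-c_{n+1}+o(1)\to0 .
\]
The unit vectors $x_n:=v_n/\|v_n\|$ therefore satisfy
\begin{equation}\label{eq:xn}
x_n\to0\text{ weakly},\qquad(T-\lambda)^*x_n\to0,\qquad\ip{Jx_n}{x_n}\to0 .
\end{equation}

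\emph{Step II: the vectors $y_n$.} Choose a disc $D$ centred at $\lambda$ with $\overline D\subset G$. There is a constant $C$ such that
\[
\|g(\lambda)\|\le C\|(T-z)g\|_{\mathcal B_D}\qquad\text{for every }g\in\mathcal B_D .
\]
Otherwise there would be $g_n$ with $\|g_n(\lambda)\|=1$ and $(T-z)g_n\to0$ in $\mathcal B_D$, hence locally uniformly, contradicting $(\beta)$. By the mean value property,
\[
|\ip{(T-z)g}{x_n}_{\mathcal B_D}|=|\ip{g(\lambda)}{(T-\lambda)^*x_n}|\le C\|(T-z)g\|_{\mathcal B_D}\|(T-\lambda)^*x_n\| .
\]
So the orthogonal projection $y_n$ of the constant function $x_n$ onto $\mathcal K_D$ satisfies $\delta_n:=\|y_n-x_n\|_{\mathcal B_D}\to0$. It follows that $\|\pi y_n-x_n\|\le\delta_n$ and, again by the mean value property,
\begin{equation}\label{eq:yn}
\|u\otimes y_n-\ip{u}{x_n}e_\lambda\|\le\delta_n\|u\|\qquad\text{for every }u\in\cH .
\end{equation}

\emph{Step III: conclusion.} By \eqref{eq:xn} and \eqref{eq:yn}, conditions (a), (c) and (d) of Definition \ref{d:free} hold with $L=e_\lambda$, and $\|u\otimes y_n\|\to0$ for every $u$. Now let $k\in\mathcal K_{D'}$ for any admissible disc $D'$. Then
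\[
\|x\otimes k\|=\sup_{\|h\|_\infty\le1}\Big|\Big\langle x,\int_{D'}\bar hk\,dA_{D'}\Big\rangle\Big| .
\]
By Montel's theorem the integrals on the right form a relatively compact subset of $\cH$. Since $x_n$ and $Jx_n$ tend weakly to zero, the rest of (b) follows.
\end{proof}

\subsection{Proof of Theorem B}
Choose $G$ satisfying \eqref{eq:dom} for $K=\sigma(T)$. By \eqref{eq:dom}, no nonzero polynomial vanishes on $K$, so $K$ is infinite. Suppose that (1) fails. Lemma \ref{l:eig} and Proposition \ref{p:beta} show that $e_\lambda$ is freely attained for every $\lambda\in K\cap G$. By \eqref{eq:dom} the Bergman scheme is norming, and Proposition \ref{p:exact} gives (2). The subspace $N$ is proper. It is nonzero, because $M\neq\{0\}$ and $\Delta_q(T)$ is injective. Hyponormal operators are covered by (F1). \qed

\subsection{Proof of Theorem C}
The complex model of a subnormal operator is subnormal. If $\sigma(T)$ is thick, Theorem B applies. If it is not, $T$ is normal by (F2) and (F3).

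Suppose then that $T$ is normal. If $\sigma(T)$ is not of the form $\{\lambda,\bar\lambda\}$, some spectral projection $E(\Omega)$ with $\Omega=\Omega^*$ differs from $0$ and $I$, and its range is the required subspace. Otherwise $T$ has an eigenvector $x$. The span of $x$ and $Jx$ is symmetric and invariant, and has quaternionic dimension one or real dimension at most two. \qed

\section{An example and an application}\label{s:appl}

\subsection{A quaternionic bilateral shift}
The next example shows that complex invariant subspaces need not produce quaternionic ones, and that alternative (1) cannot be removed from Theorem A.

\begin{example}\label{ex:shift}
Let $U$ be multiplication by $z$ on $L^2(\T)$, and set
\[
(Jf)(z):=\operatorname{sgn}(\operatorname{Im}z)\,\overline{f(\bar z)} .
\]
Then $J$ is antiunitary, $J^2=-1$ and $JU=UJ$. So $U$ is a quaternionic unitary operator whose spherical spectrum is the whole unit sphere.

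By the Beurling--Helson theorem, a complex invariant subspace $M$ either reduces $U$ or satisfies $\dim(M\ominus UM)=1$. If $M$ is symmetric, so is $M\ominus UM$. No complex line is symmetric, since $Jx=cx$ gives $J^2x=|c|^2x$. Thus every symmetric invariant subspace reduces $U$, and alternative (2) of Theorem A fails. It follows also that
\[
H^2\cap JH^2=\{0\},\qquad\overline{H^2+JH^2}=L^2(\T).
\]
For $\lambda=0$, the first equation in \eqref{eq:pair} is solved by $x=y=1$. The pair has no solution. Indeed, the invariant subspace $M$ generated by $x$ and $Jx$ would satisfy $y\perp UM=M$, whereas $\ip xy=1$.
\end{example}

\subsection{Real-linear invariant subspaces of complex contractions}
For real-linear subspaces, half of the unit circle suffices.

\begin{corollary}
Let $T$ be a contraction on a complex Hilbert space such that $\sigma(T)\cup\sigma(T)^*\supset\T$. Then $T$ has a nontrivial closed invariant real-linear subspace.
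\end{corollary}
\begin{proof}
Regard $T$ as an operator on the underlying real Hilbert space. For every $\lambda\in\T$, the operator $\Delta_\lambda(T)=(T-\lambda)(T-\bar\lambda)$ is not invertible. So Theorem A applies with $\K=\R$.
\end{proof}

\end{document}
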